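\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vl}{\vec{l}}
\newcommand{\vm}{\vec{m}}
\newcommand{\TE}{{\cal T}_E}
\newcommand{\Zr}{Z_G^{\rm reg}}
\newcommand{\Zs}{Z_G^{\rm sing}}
\newcommand{\Jr}{J_{\rm reg}}
\newcommand{\BG}{\mu_{{\rm BG},\vl}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newenvironment{demo}[1][Proof]{\par\noindent{\it #1.--} }
  {\hfill$\square$\par\medskip}

\begin{document}

\title{Semi-classical measures on quantum graphs and the
discriminants of the secular polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

On a closed manifold with ergodic geodesic flow, almost all
eigenfunctions of the Laplacian spread out uniformly at high energy.
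Metric graphs behave differently. This was shown for star graphs in
\cite{BKW04}, and Colin de Verdi\`ere \cite{CdV15} then found all the
high energy limits for an arbitrary graph with generic edge lengths.
This note gives a short and self-contained proof of his theorem.

Let $G=(V,E)$ be a finite connected graph with $n\geq 1$ edges,
possibly with loops and multiple edges, and let $|G|$ be the
underlying space. Edge lengths $\vl\in\,]0,\infty[^E$ define an
arc-length measure $|dx|=\sum_e|dt_e|$ and a Laplacian $\Delta_{\vl}$,
with continuity and Kirchhoff conditions at the vertices. The vector
$\vl$ is {\it irrational} if the $l_e$ are linearly independent over
$\mathbb{Q}$. A {\it semi-classical measure} is a non-zero weak limit
of measures $|\phi|^2|dx|$, along eigenfunctions $\phi$ (not
necessarily normalized) whose eigenvalues tend to infinity.
Fix an orthonormal basis of eigenfunctions $\phi_j$, with eigenvalues
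$k_j^2$. For a set $J$ of indices, we put
\[ d_K(J)=\frac1K\,\#\{j\in J~|~0<k_j\leq K\}~, \]
and we call {\it limits of $J$} the weak limit points of
$|\phi_j|^2|dx|$ as $j\to\infty$ in $J$.

The {\it determinant manifold} $Z_G$ is the zero set, in the torus
$\TE=(\R/2\pi\Z)^E$, of a real trigonometric polynomial $\delta_G$
which is recalled in Section \ref{sec:det}. It splits into $\Zr$, where
$d\delta_G\neq0$, and $\Zs$. We will see that the normal line at
$\theta\in\Zr$ meets the cone ${\cal P}_E=[0,\infty[^E\setminus\{0\}$
in a half-line $\Gamma(\theta)$; this is the {\it Gau\ss\ map}. Let
${\cal M}_G$ be the closure in ${\cal P}_E$ of the union of these
half-lines. We identify $\vm\in{\cal P}_E$ with the measure
$\sum_e m_e|dt_e|$, and write $\Gamma_{\vl}(\theta)$ for the point of
$\Gamma(\theta)$ of mass $\vl\cdot\vm=1$. The {\it Barra-Gaspard
measure} is
\[ \BG=(2\pi)^{-n}\,|\vec\nu\cdot\vl\,|\,d\sigma~, \]
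where $d\sigma$ is the Euclidean area on $\Zr$ and $\vec\nu$ is a unit
normal. By definition, it gives no mass to $\Zs$.

\begin{theo}[Colin de Verdi\`ere]\label{theo:main}
Assume that $|G|$ is not a circle.
\begin{enumerate}
\item The set ${\cal G}_G$ of irrational $\vl$ for which all
eigenvalues of $\Delta_{\vl}$ are simple has a meagre complement of
Lebesgue measure zero.
\item If $\vl\in{\cal G}_G$, the set of semi-classical measures of
$\Delta_{\vl}$ is ${\cal M}_G$.
\item Let $\vl$ be irrational and let $D\subset{\cal P}_E$ be compact.
If all limits of $J$ lie in $D$, then
\[ \limsup_{K\to\infty}d_K(J)\leq
   \BG\left(\Gamma_{\vl}^{-1}(D)\right)~. \]
Moreover there is a set $J$, with all limits in $D$, for which
$d_K(J)$ converges to the right-hand side.
\end{enumerate}
\end{theo}

This is Theorem 0.1 of \cite{CdV15}, in the precise form given by
Theorems 2.1(3) and 3.2 there. The circle, which is excluded there as
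well, is a true exception (Section \ref{sec:ex}). The statement above
is slightly stronger than the original one, since the exceptional set
has measure zero and Assertion 3 holds for every irrational $\vl$.
Both refinements also follow from \cite{Al22}.

The main difficulty is to prove that $\Zs$ has co-dimension at least
two in the torus. In \cite{CdV15}, this is deduced, by dimension theory
of algebraic sets, from Friedlander's theorem on the generic simplicity
of the spectrum. Friedlander's proof \cite{Fr05} uses perturbation
theory. The proof of Berkolaiko and Liu \cite{BL17} is an induction on
the graph, with separate surgeries for trees, loops and cycles.
Section 7 of \cite{CdV15} outlines a shorter argument by contraction of
edges. It produces one regular point of $Z_G$, but $Z_G$ can be
reducible and every component has to be treated. Alon \cite{Al22} gives
a complete proof of the co-dimension bound from the factorization
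theorem of Kurasov and Sarnak for secular polynomials (see
\cite{Ku24}).

We replace all of this by a $2\times2$ determinant. The secular
polynomial is quadratic in each variable $z_e=e^{i\theta_e}$, and its
discriminant in $z_e$ vanishes on $\Zs$. We evaluate this discriminant
away from the torus, at $z=0$. If $e$ joins vertices of degrees $d$ and
$d'$, the value is
\[ 4\left(\frac2d-1\right)\left(\frac2{d'}-1\right)~, \]
whether or not $e$ is a loop, and whatever the rest of the graph is.
It is non-zero once the vertices of degree two are erased. Testing a
discriminant at one point is a familiar way of proving generic
simplicity for matrices, but we have not found this computation in the
literature on metric graphs.

The other ingredients are known ideas, and we give their proofs in
full. The unitary form of the secular equation is that of \cite{KS99}.
The normal to $Z_G$ was found in \cite{CdV15} by differentiating
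eigenvalues; we read it off the adjugate matrix, whose use here goes
back to \cite{ABB18,Al20,Al22}. Equidistribution on $Z_G$ is obtained
by thickening $Z_G$ along the flow, as in \cite{BG00,BW10,CdV15}. The
secular equation has only real roots (the Lee-Yang property used in
\cite{KS20,AV23}), and this makes the thickened function continuous on
the whole torus. So we need neither the volume estimate around $\Zs$
nor the uniform bound on the number of zeros used in \cite{CdV15}.
Besides calculus and linear algebra, we use only Rouch\'e's theorem,
the Riemann-Lebesgue lemma and the two textbook facts stated at the
start of Section \ref{sec:bg}.

\section{The determinant manifold and its singular set}\label{sec:det}

Let $A$ be the set of the $2n$ ends of edges. If $\alpha$ is an end of
$e$, we write $\bar\alpha$ for the other end and $x_\alpha$ for the
arc-length on $e$ measured from $\alpha$. For $z\in\C^E$, define the
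matrix $T(z)$ on $\C^A$ by $(T(z)u)_\alpha=z_eu_{\bar\alpha}$.
For $k>0$, the functions which solve $-\phi''=k^2\phi$ on each edge
correspond bijectively to the vectors $u\in\C^A$, by
\begin{equation}\label{equ:wave}
\phi|_e=u_\alpha e^{ikx_\alpha}+w_\alpha e^{-ikx_\alpha}~,\qquad
w=T(z)u~,\quad z_e=e^{ikl_e}~.
\end{equation}
The values of $\phi$ at the ends form the vector $u+w$, and its
derivatives into the edges form the vector $ik(u-w)$. Let $\Pi$ be the
orthogonal projector of $\C^A$ which averages over the ends at each
vertex. The continuity and Kirchhoff conditions are
\[ (I-\Pi)(u+w)=0~,\qquad \Pi(u-w)=0~. \]
The left-hand sides are orthogonal and their sum is $u-Sw$, where
$S=2\Pi-I$ is a real symmetric orthogonal matrix. Put
\[ U(\theta)=S\,T(e^{i\theta})~,\qquad P(z)=\det(I-S\,T(z))~,\qquad
   p(\theta)=P(e^{i\theta})~, \]
where $e^{i\theta}=(e^{i\theta_e})_{e\in E}$. The matrix $U(\theta)$ is
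unitary for real $\theta$, and {\it the eigenspace of $\Delta_{\vl}$
for $k^2>0$ is identified with $\ker(I-U(k\vl\,))$.}

The function $\delta_G(\theta)$ of \cite{CdV15}, with $\theta=k\vl$, is
the determinant of the same vertex conditions (derivatives being
divided by $k$), written as a real system in the unknowns $(a_e,b_e)$
given by $\phi|_e=a_e\cos kt_e+b_e\sin kt_e$. Here
$t_e=x_\alpha-l_e/2$ for a chosen end $\alpha$ of $e$. These $2n$
equations differ from the components of $u-Sw$ by a constant invertible
matrix, and
$(a_e,b_e)=e^{i\theta_e/2}(u_\alpha+u_{\bar\alpha},\,
iu_\alpha-iu_{\bar\alpha})$. Hence
\[ p(\theta)=c_0\,e^{i\sum_e\theta_e}\,\delta_G(\theta) \]
with a constant $c_0\neq0$. So $Z_G=\{p=0\}$, and on this set $dp$ is a
non-zero multiple of $d\delta_G$. For $u\in\C^A$, define
$\vm(u)\in\R^E$ by $m_e(u)=|u_\alpha|^2+|u_{\bar\alpha}|^2$.

\begin{lemm}\label{lemm:normal}
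A point $\theta\in Z_G$ is regular if and only if $\ker(I-U(\theta))$
is a line. If $u$ spans this line, then $\nabla\delta_G(\theta)$ is a
non-zero multiple of $\vm(u)$.
\end{lemm}

\begin{demo}
Let $I_e$ be the coordinate projector on the two ends of $e$. Then
$\partial U/\partial\theta_e=iUI_e$, so that
\[ \partial p/\partial\theta_e
   =-i\,{\rm tr}\left({\rm adj}(I-U)\,UI_e\right)~. \]
If the kernel has dimension at least $2$, the adjugate matrix vanishes.
If it is spanned by a unit vector $u$, diagonalizing $U$ gives
${\rm adj}(I-U)=c\,uu^*$ with $c\neq0$. Since $u^*U=u^*$, we get
$\partial p/\partial\theta_e=-ic\,m_e(u)$.
\end{demo}

We now come to the main step.

\begin{theo}\label{theo:sing}
If $|G|$ is not a circle, $\Zs$ is contained in a countable union of
sub-manifolds of co-dimension $2$ of $\TE$.
\end{theo}

\begin{demo}
By Lemma \ref{lemm:normal}, $\Zs$ consists of the classes of the $\vl$
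for which $1$ is a multiple eigenvalue of $\Delta_{\vl}$. Erasing a
vertex of degree $2$ does not change the Laplacian. So $\Zs$ is the
inverse image of the singular set of the smaller graph under the
submersion which adds the angles of the two merged edges. We may
therefore assume that no vertex has degree $2$.

\smallskip\noindent{\it The discriminants.}
The variable $z_e$ occurs only in the columns $\alpha,\bar\alpha$ of
$S\,T(z)$. So $P=P_2z_e^2+P_1z_e+P_0$, where the $P_i$ do not involve
$z_e$. The polynomial
\[ Q_e=P_1^2-4P_0P_2=(\partial_{z_e}P)^2-2P\,\partial_{z_e}^2P \]
is independent of $z_e$ by the first expression, and vanishes at
$e^{i\theta}$ for $\theta\in\Zs$ by the second. Set all the variables
other than $z_e$ equal to $0$. The other columns of $S\,T(z)$ then
vanish, and $P$ becomes
\[ \det\begin{pmatrix}1-\tau z_e&-rz_e\\-r'z_e&1-\tau z_e\end{pmatrix}
   =(1-\tau z_e)^2-rr'z_e^2~, \]
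with $\tau=S_{\alpha\bar\alpha}$, $r=S_{\alpha\alpha}$ and
$r'=S_{\bar\alpha\bar\alpha}$. A diagonal entry of $S$ at a vertex of
degree $d$ equals $2/d-1$. Hence
\[ Q_e(0)=4rr'\neq0~. \]
Put $h_e(\theta)={\rm Re}\,Q_e(e^{i\theta})$. This trigonometric
polynomial is independent of $\theta_e$ and vanishes on $\Zs$. It is
not identically zero, because its mean value is $Q_e(0)$.

\smallskip\noindent{\it Two independent equations.}
Let $\theta\in\Zs$. Each $h_e$ vanishes at $\theta$ to some finite
order $s\geq1$. So it has a partial derivative $g_e$, of order $s-1$,
with $g_e(\theta)=0$ and $dg_e(\theta)\neq0$. Take any edge $e$, and
then an edge $e'$ with $\partial g_e/\partial\theta_{e'}\neq0$ at
$\theta$. Since $g_{e'}$ is independent of $\theta_{e'}$, the point
$\theta$ belongs to
\[ \{g_e=g_{e'}=0~,~dg_e\wedge dg_{e'}\neq0\}~. \]
This is a sub-manifold of co-dimension $2$. There are only countably
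many pairs of partial derivatives of the functions $h_e$, so the
Theorem follows.
\end{demo}

\begin{coro}\label{coro:null}
If $|G|$ is not a circle, the set $\Zs+\R\vl$ has measure zero in $\TE$
for every $\vl$, and Assertion 1 of Theorem \ref{theo:main} holds.
\end{coro}

\begin{demo}
Let $Y$ be the inverse image of $\Zs$ in $\R^E$. The sets $Y+\R\vl$ and
$\R Y=\{ty~|~t\in\R,~y\in Y\}$ are covered by countably many smooth
images of manifolds of dimension $n-1$, so they have measure zero.
As $Y$ is closed, $\R Y$ is a countable union of compact null sets, and
is therefore meagre. The eigenvalue $0$ is always simple, and if
$k^2>0$ is a multiple eigenvalue of $\Delta_{\vl}$, then $k\vl\in Y$.
So the complement of ${\cal G}_G$ lies in the union of $\R Y$ and of
the countably many rational hyperplanes.
\end{demo}

\section{Semi-classical measures as limits of the Gau\ss\ map}

By Lemma \ref{lemm:normal}, the Gau\ss\ map is well defined, and on
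$\Zr$ we have
\[ \Gamma_{\vl}(\theta)=\frac{\vm(u)}{\vl\cdot\vm(u)}
   =\frac{\nabla\delta_G(\theta)}{\vl\cdot\nabla\delta_G(\theta)}~. \]
In particular, $\Gamma_{\vl}$ is continuous and $\vl$ is transverse to
$\Zr$. So $\BG$ has a strictly positive density on $\Zr$.

\begin{lemm}\label{lemm:RL}
Along any sequence of eigenfunctions (\ref{equ:wave}) of $\Delta_{\vl}$
with $k\to\infty$,
\[ \frac{|\phi|^2|dx|}{\|\phi\|^2}-\frac{\vm(u)}{\vl\cdot\vm(u)}
   \longrightarrow0\quad\mbox{weakly}. \]
\end{lemm}

\begin{demo}
We may assume that $\vl\cdot\vm(u)=1$, so that $u$ and $w$ are bounded.
On the edge $e$, we have
$|\phi|^2=m_e(u)+2\,{\rm Re}(u_\alpha\overline{w_\alpha}\,
e^{2ikx_\alpha})$. By the Riemann-Lebesgue lemma,
$|\phi|^2|dx|-\vm(u)\to0$ weakly. Testing against the function $1$
gives $\|\phi\|\to1$.
\end{demo}

Let $\Jr$ be the set of indices of the simple positive eigenvalues. For
$j\in\Jr$, put $\vm_j=\Gamma_{\vl}([k_j\vl\,])$, where $[~]$ denotes
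the class in $\TE$. These points lie in a compact simplex. The Lemma
gives the

\begin{coro}\label{coro:limits}
The limits of a set $J\subset\Jr$ are the limit points of
$(\vm_j)_{j\in J}$. If all eigenvalues are simple, every semi-classical
measure is a positive multiple of a limit point of $(\vm_j)$, and hence
belongs to ${\cal M}_G$.
\end{coro}

For the second statement, note that if $|\phi|^2|dx|$ tends to a
non-zero measure, then $\|\phi\|^2$ tends to its mass, which is
positive.

\section{The Barra-Gaspard measure and the densities}\label{sec:bg}

In this section, $|G|$ is not a circle and $\vl$ is irrational. We use
two classical facts.
\begin{itemize}
\item {\it Kronecker-Weyl theorem:} if $F$ is continuous on $\TE$, then
$\frac1K\int_0^KF([s\vl\,])\,ds$ tends to
$(2\pi)^{-n}\int_{\TE}F\,d\theta$ as $K\to\infty$.
\item {\it Portmanteau theorem:} if finite measures $\mu_K$ on a
compact metric space converge weakly to $\mu$, then
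$\limsup\mu_K(C)\leq\mu(C)$ for $C$ closed, and
$\liminf\mu_K(O)\geq\mu(O)$ for $O$ open.
\end{itemize}
Define measures $\mu_K$ on $Z_G$ by
\[ \int f\,d\mu_K=\frac1K\sum_{0<k\leq K,~p(k\vl\,)=0}f([k\vl\,])~. \]
Here and below, the zeros of a function of one variable are repeated
according to their order.

\begin{theo}\label{theo:equi}
The measure $\BG$ is finite, and $\mu_K\to\BG$ weakly on $Z_G$ as
$K\to\infty$.
\end{theo}

\begin{demo}
Let $f\geq0$ be continuous on $Z_G$. Choose a continuous function
$\chi\geq0$ on $\R$, supported in $[0,1]$, with integral $1$. For
$\theta\in\TE$, put
\[ F(\theta)=\sum_{t:~p(\theta+t\vl\,)=0}\chi(t)\,f(\theta+t\vl\,)~. \]
The entire function $t\mapsto p(\theta+t\vl\,)$ has only real zeros.
Indeed, $U(\theta+t\vl\,)$ strictly decreases the norm of every
non-zero vector if ${\rm Im}\,t>0$, and strictly increases it if
${\rm Im}\,t<0$. By Rouch\'e's theorem, the zeros, with their orders,
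move continuously with $\theta$. They cannot leave the real axis, so
$F$ is continuous on all of $\TE$.

Since $F([s\vl\,])=\sum_{p(k\vl\,)=0}\chi(k-s)f([k\vl\,])$, we have,
for $K\geq1$,
\[ \int_0^{K-1}F([s\vl\,])\,ds\leq K\int f\,d\mu_K\leq
   \int_{-1}^{K}F([s\vl\,])\,ds~. \]
Hence $\int f\,d\mu_K\to(2\pi)^{-n}\int F\,d\theta$ by the
Kronecker-Weyl theorem.

To compute this integral, consider the map $\Phi(\zeta,t)=\zeta-t\vl$
from $\Zr\times\R$ to $\TE$. It is a local diffeomorphism with Jacobian
$|\vec\nu\cdot\vl\,|$. By Corollary \ref{coro:null}, for almost every
$\theta$ the line $\theta+\R\vl$ avoids $\Zs$. All the zeros are then
simple, by transversality, and
$F(\theta)=\sum_{\Phi(\zeta,t)=\theta}\chi(t)f(\zeta)$. The change of
variables formula gives
\[ \int_{\TE}F\,d\theta=\int_{\Zr\times\R}\chi(t)f(\zeta)\,
   |\vec\nu\cdot\vl\,|\,d\sigma\,dt=(2\pi)^n\int f\,d\BG~. \]
The case $f=1$ shows that $\BG$ is finite.
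\end{demo}

Let $\rho$ be the image of $\BG$ under $\Gamma_{\vl}$. For
$X\subset\R^E$, put $J(X)=\{j\in\Jr~|~\vm_j\in X\}$.

\begin{coro}\label{coro:dens}
The complement of $\Jr$ has density zero. For $C$ closed and $O$ open
in $\R^E$,
\[ \limsup_{K\to\infty}d_K(J(C))\leq\rho(C)~,\qquad
   \liminf_{K\to\infty}d_K(J(O))\geq\rho(O)~. \]
\end{coro}

\begin{demo}
Regular points give simple zeros and simple eigenvalues, so
$d_K(J(X))=\mu_K(\Gamma_{\vl}^{-1}(X))$. Eigenspaces have dimension at
most $2n$, so the complement of $\Jr$ satisfies
$d_K\leq2n\,\mu_K(\Zs)$. Apply the portmanteau theorem in $Z_G$ to the
closed sets $\Zs$ and $\Zs\cup\Gamma_{\vl}^{-1}(C)$, and to the open
set $\Gamma_{\vl}^{-1}(O)$.
\end{demo}

\begin{demo}[Proof of Theorem \ref{theo:main}]
Assertion 1 is in Corollary \ref{coro:null}.

\smallskip\noindent{\it Assertion 2.}
One inclusion is in Corollary \ref{coro:limits}. For the other, let
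$\vm\in{\cal M}_G$. By scaling we may assume that $\vl\cdot\vm=1$, so
that $\vm$ is in the closure of $\Gamma_{\vl}(\Zr)$. If $O$ is an open
neighborhood of $\vm$, then $\Gamma_{\vl}^{-1}(O)$ is a non-empty open
subset of $\Zr$. So $\rho(O)>0$, and $J(O)$ is infinite by Corollary
\ref{coro:dens}. Thus $\vm$ is a limit point of $(\vm_j)$, and it is a
semi-classical measure. This inclusion uses only the irrationality of
$\vl$.

\smallskip\noindent{\it Assertion 3.}
Let $O_N$ be the open $1/N$-neighborhood of $D$ in $\R^E$. If the
limits of $J$ lie in $D$, then, by Corollary \ref{coro:limits} and
compactness, all but finitely many $j\in J\cap\Jr$ belong to $J(O_N)$.
Corollary \ref{coro:dens} gives
$\limsup d_K(J)\leq\rho(\overline{O_N})$, and this tends to $\rho(D)$
as $N\to\infty$.

Conversely, by the same Corollary, there is an increasing sequence
$K_N\to\infty$ such that $d_K(J(O_N))\geq\rho(D)-1/N$ for $K\geq K_N$.
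Put
\[ J=\bigcup_{N\geq1}\{j\in J(O_N)~|~k_j\leq K_{N+1}\}~. \]
Each set $J\setminus J(O_N)$ is finite, so the limits of $J$ lie in
$D$. For $K_N\leq K\leq K_{N+1}$, we have $d_K(J)\geq\rho(D)-1/N$.
Together with the upper bound, this gives $d_K(J)\to\rho(D)$.
\end{demo}

\section{Examples}\label{sec:ex}

\subsection{Two loops at a vertex}
Here $P=(1-z_1)(1-z_2)(1-z_1z_2)$, so that $Q_1=(1-z_2)^4$ and
$Q_2=(1-z_1)^4$. We check that $Q_e(0)=1=4(2/4-1)^2$. The only common
zero of the discriminants is $\theta=0$, the singular point of $Z_G$.
In this example $P$ is reducible, and its coefficient of $z_1^2$
vanishes at $z_2=0$. Neither fact affects the proof of Theorem
\ref{theo:sing}.

\subsection{The circle}
For a single loop, $r=r'=0$, $P=(1-z)^2$ and the discriminant is zero.
The sets $\Zr$ and ${\cal M}_G$ are empty, whereas $|dx|$ is a
semi-classical measure. So the circle has to be excluded from Theorem
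\ref{theo:main}.

\appendix
\section{Appendix: arbitrary lengths}

Theorem 2.1 of \cite{CdV15} also contains two statements about
non-generic lengths. They are not needed above, but they follow from
the same Lemmas. The measure called $\mu_\phi$ in \cite{CdV15} is
$2\vm(u)$.

\begin{prop} Let $\vl$ be any vector of positive lengths.
\begin{enumerate}
\item Every semi-classical measure of $\Delta_{\vl}$ equals $\vm(u)$
for an eigenfunction, with eigenvalue $1$, of some $\Delta_{\vl'}$.
\item If $u$ gives an eigenfunction of $\Delta_{\vl}$ with a simple
eigenvalue $k^2>0$, then $\vm(u)$ is a semi-classical measure for
$\vl$, and also for every irrational vector of lengths.
\end{enumerate}
\end{prop}

\begin{demo}
1. By Lemma \ref{lemm:RL}, the measure is a limit of vectors
$\vm(u^{(N)})$, where $U(\theta^{(N)})u^{(N)}=u^{(N)}$ for some
$\theta^{(N)}\in\TE$. Along a sub-sequence, $u^{(N)}\to u\neq0$ and
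$\theta^{(N)}\to[\vl']$ with $\vl'\in\,]0,2\pi]^E$. Then
$U(\vl')u=u$.

2. The graph is not a circle and $\vm(u)\in{\cal M}_G$, so the
irrational case is contained in the proof of Assertion 2. For $\vl$
itself, the pigeonhole principle gives $s_N\to\infty$ with
$[s_N\vl\,]\to0$. By Rouch\'e's theorem, for large $N$ the function
$t\mapsto p(s_N\vl+t\vl\,)$ has a zero $t_N$ with $t_N\to k$. This zero
is real, as in the proof of Theorem \ref{theo:equi}. The points
$[(s_N+t_N)\vl\,]$ of $Z_G$ tend to the regular point $[k\vl\,]$. We
conclude by the continuity of $\Gamma_{\vl}$ and Lemma \ref{lemm:RL}.
\end{demo}

\end{document}
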